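\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{sectsty}
\usepackage[colorlinks=true]{hyperref}
\sectionfont{\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{The exact total degree threshold for cyclic triangle factors\\ in strongly $2$-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Corr\'adi--Hajnal theorem states that a graph with $3k$ vertices and minimum degree at least $2k$ has a triangle factor. Czygrinow, DeBiasio, Kierstead and Molla conjectured a directed extension: every strongly $2$-connected digraph with $3k$ vertices and minimum total degree at least $4k-1$ has a cyclic triangle factor. We prove this conjecture for every $k$, and we determine all digraphs that meet the degree bound and have no such factor. It follows that minimum semi-degree $2k$ forces a cyclic triangle factor. This was conjectured by Czygrinow, Kierstead and Molla, and had been proved only for sufficiently large $k$.
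\end{abstract}

\section{Introduction}

A basic problem of extremal graph theory is to find degree conditions under which a graph can be partitioned into copies of a given graph. Corr\'adi and Hajnal \cite{CH} proved in 1963 that every graph with $3k$ vertices and minimum degree at least $2k$ can be partitioned into triangles. Hajnal and Szemer\'edi \cite{HS} extended this to cliques of any order.

\smallskip

In digraphs, tournaments take the place of cliques. For a digraph $D$, write $\delta(D)$ for the \emph{minimum total degree} $\min_v(d^+(v)+d^-(v))$, and $\delta^0(D)$ for the \emph{minimum semi-degree} $\min_v\min\{d^+(v),d^-(v)\}$. Let $D$ have order $n$ divisible by $r$. Czygrinow, DeBiasio, Kierstead and Molla \cite{CDKM} showed that $\delta(D)\ge 2(1-1/r)n-1$ forces a partition into transitive tournaments of order $r$. For $r\ge4$ and large $n$, Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT} proved that the same bound works for every tournament of order $r$.

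The only tournament left out is the cyclic triangle, and for it the statement is false. A \emph{cyclic triangle factor} is a spanning set of vertex-disjoint directed $3$-cycles. Wang \cite{Wang} proved that the sharp condition for such a factor is $\delta(D)\ge(3n-3)/2$, well above $4n/3-1$. His bound is attained by digraphs that are not strongly connected, and the smaller bound misses a factor by at most one arc.

\begin{theorem}[Czygrinow, Kierstead and Molla \cite{CKM}]\label{thm:CKM}
Every digraph $D$ with $3k$ vertices and $\delta(D)\ge4k-1$ has a factor consisting of $k-1$ cyclic triangles and one transitive triangle.
\end{theorem}

A digraph with at least three vertices is \emph{strongly $2$-connected} if it is strongly connected and remains so after any one vertex is deleted. In 2013, Czygrinow, DeBiasio, Kierstead and Molla conjectured that this condition repairs the last triangle.

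\begin{conjecture}[\cite{CDKM}]\label{conj:total}
Every strongly $2$-connected digraph $D$ with $3k$ vertices and $\delta(D)\ge4k-1$ has a cyclic triangle factor.
\end{conjecture}

Conjecture~\ref{conj:total} contains the following semi-degree conjecture as a special case.

\begin{conjecture}[\cite{CKM}]\label{conj:semi}
Every digraph $D$ with $3k$ vertices and $\delta^0(D)\ge2k$ has a cyclic triangle factor.
\end{conjecture}

Conjecture~\ref{conj:semi} was proved asymptotically in \cite{CKM}, and for sufficiently large $k$ by Treglown \cite{Treglown}; see \cite{MT} for a recent account. To our knowledge, Conjecture~\ref{conj:total} has remained open even for large $k$.

We prove both conjectures for every $k$ by finding all obstructions. Call a digraph $D$ with $3k$ vertices \emph{exceptional} if $V(D)$ has a partition into sets $A^+,A^-,B$, possibly empty, such that
\begin{itemize}[nosep]
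\item $|A^+|+|A^-|\equiv1\pmod3$ and $\min\{|A^+|,|A^-|\}\le1$, and
\item no arc goes from $B$ to $A^+$, and no arc goes from $A^-$ to $B$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $D$ be a digraph with $3k$ vertices and $\delta(D)\ge4k-1$. Then $D$ has a cyclic triangle factor if and only if $D$ is not exceptional.
\end{theorem}

\begin{corollary}\label{cor:main}
Conjectures~\ref{conj:total} and~\ref{conj:semi} hold for every $k\ge1$.
\end{corollary}

The easy direction of Theorem~\ref{thm:main} is part of the next proposition. The sharpness examples in it are of the kind given in \cite{CDKM}.

\begin{proposition}\label{prop:sharp}
An exceptional digraph has no cyclic triangle factor and is not strongly $2$-connected. For every $k\ge3$, Conjecture~\ref{conj:total} becomes false if $4k-1$ is replaced by $4k-2$, or if $D$ is only required to be strongly connected.
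\end{proposition}

The \emph{digon graph} of $D$ is the graph on $V(D)$ in which $u$ and $v$ are adjacent when both $uv$ and $vu$ are arcs. The larger part of our proof establishes the following criterion. It does not depend on the directions of the remaining arcs, so it can also be read as a theorem on multigraphs of multiplicity at most two.

\begin{theorem}\label{thm:five}
Let $D$ be a digraph with $3k$ vertices and $\delta(D)\ge4k-1$. Then $V(D)$ can be partitioned into triples that each span at least five arcs if and only if every component of the digon graph of $D$ has order divisible by $3$.
\end{theorem}

One lemma in our extremal case draws on Wang, Wei and Yan \cite{WWY}, who found the exact total degree threshold for the square of a Hamilton cycle. Their connecting lemma studies a hypothetical one-way cut through the digon graph. A vertex that is ``mixed'' with respect to the cut has two sets of neighbors with no arc from the first to the second, and the degree condition is used to exclude such vertices. They also exploit the fact that total degree bounds the \emph{sum} of the sizes of a forward and a backward neighborhood. We use a simple form of these two ideas in Lemma~\ref{lem:connect}. As in \cite{WWY}, an extremal choice and a degree count take the place of absorption.

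The exchange argument for Theorem~\ref{thm:five} descends from Enomoto's proof of the Corr\'adi--Hajnal theorem \cite{Enomoto} and from the proof of Theorem~\ref{thm:CKM}. In particular, replacement sets and weighted degree sums over six vertices appear in \cite{CKM}, where the exchanges may leave one triple with only four arcs. Our closing lemma (Lemma~\ref{lem:closing}) shows that this loss can be avoided when the last triple spans a path of digons.

\smallskip

\noindent\textbf{Organization.} Section~\ref{sec:prep} contains notation, the proof of Proposition~\ref{prop:sharp} and an outline of the argument. Section~\ref{sec:nonext} proves the closing lemma and Theorem~\ref{thm:five}, which settles the non-extremal case. Section~\ref{sec:ext} treats the extremal case. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:completion}, and Section~\ref{sec:remarks} poses two questions.

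\section{Preparations for Theorem~\ref{thm:main}}\label{sec:prep}

\subsection{Notation}

Digraphs are finite, with no loops and at most one arc in each direction between two vertices. We write $V:=V(D)$ and let $G$ be the digon graph of $D$. Small sets are written without braces, as in $T=abc$, and $T-v+u$ means $(T\setminus\{v\})\cup\{u\}$.

It is convenient to count missing arcs. For distinct vertices $u,v$, let $h(uv)\in\{0,1,2\}$ be the number of the two arcs $uv,vu$ that are absent from $D$. Thus the edges of $G$ are the pairs with $h(uv)=0$. For sets $X,Y$, let $h(X)$ be the sum of $h$ over the unordered pairs in $X$, and put
\[
h(u,X):=\sum_{v\in X\setminus\{u\}}h(uv),\qquad h(X,Y):=\sum_{u\in X}h(u,Y).
\]
When $|V|=3k$, the condition $\delta(D)\ge4k-1$ is equivalent to
\begin{equation}\label{eq:deg}
h(v,V)\le2k-1\qquad\text{for every }v\in V.
\end{equation}
It implies $\delta(G)\ge k$, so $G$ has at most two components.

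A triple $T$ is \emph{good} if $h(T)\le1$. A \emph{good factor} of a set is a partition of it into good triples. The two directed $3$-cycles on a triple share no arc, so every good triple spans a cyclic triangle.

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
Let $D$ be exceptional, and put $A:=A^+\cup A^-$. A cyclic triangle that meets both $A$ and $B$ enters $A$ in $A^-$ and leaves it from $A^+$. It therefore has one vertex in each of $A^+,A^-,B$, and a factor contains at most one such triangle. A factor would thus give $|A|\equiv0$ or $2\pmod3$, a contradiction. Reversing all arcs if necessary, assume that $|A^-|\le|A^+|$. Then $A^+$ and $B$ are nonempty, $|A^-|\le1$, and $D-A^-$ has no path from $B$ to $A^+$. So $D$ is not strongly $2$-connected.

Now let $k\ge3$. Delete from the complete digraph on $3k$ vertices all arcs inside a set of size $k+1$. The result is strongly $2$-connected, has minimum total degree $4k-2$, and has no cyclic triangle factor. Finally, choose $|A|\equiv1\pmod3$ with $k+1\le|A|\le2k-1$, let $|A^-|=1$, and include every arc allowed in an exceptional digraph. This digraph is strongly connected and satisfies \eqref{eq:deg}.
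\end{proof}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $D$ satisfy \eqref{eq:deg}. We call $D$ \emph{extremal} if some component of $G$ has order not divisible by $3$.

\medskip
\noindent\textbf{\large The non-extremal case.} Here we find a good factor.

\smallskip
\noindent\textbf{(N1) Reducing to one path.} A theorem of Enomoto, Kaneko and Tuza partitions $G$ into $3$-vertex paths. By induction, we may assume that all but one of them are good triples.

\smallskip
\noindent\textbf{(N2) Classifying close triples.} Some good triple misses at most five arcs to the remaining path. If there is no good factor, these six vertices form one of four configurations.

\smallskip
\noindent\textbf{(N3) Excluding the configurations.} For each configuration, a degree count supplies a further triple. With its help we either finish the factor or decrease the number of arcs missing inside the triples.

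\medskip
\noindent\textbf{\large The extremal case.} Now $G$ has two components $A$ and $B$, with $|A|\equiv1$ and $|B|\equiv2\pmod3$.

\smallskip
\noindent\textbf{(E1) Using a mixed vertex.} A vertex of $A$ with both an in-neighbor and an out-neighbor in $B$ lies in a cyclic triangle that corrects both residues.

\smallskip
\noindent\textbf{(E2) Finding two crossing triangles.} If there is no such vertex, then $A$ splits into $A^+$ and $A^-$. Unless $D$ is exceptional, two disjoint cyclic triangles correct the residues.

\smallskip
\noindent\textbf{(E3) Covering the remainder.} We apply Theorem~\ref{thm:five} to what is left of $A$ and of $B$.

\section{The non-extremal case of Theorem~\ref{thm:main}}\label{sec:nonext}

\subsection{Path factor and closing lemmas}

The first lemma is the only external result used in our proofs.

\begin{lemma}[Enomoto, Kaneko and Tuza \cite{EKT}]\label{lem:EKT}
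Every connected graph with $3m$ vertices and minimum degree at least $m$ contains $m$ vertex-disjoint paths on three vertices.
\end{lemma}

\begin{lemma}[Closing lemma]\label{lem:closing}
Let $D$ have $3k$ vertices and satisfy \eqref{eq:deg}. If $V$ can be partitioned into $k-1$ good triples and a path $xyz$ of $G$, then $V$ has a good factor.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:five}, assuming Lemma~\ref{lem:closing}}]
A good triple is connected in $G$, so the divisibility condition is necessary. For sufficiency we use induction on the number of pairs with $h=2$. If there is none, every $3$-vertex path of $G$ is a good triple, and we apply Lemma~\ref{lem:EKT} to each component of $G$.

Otherwise, add one arc between two vertices $x,z$ with $h(xz)=2$. This does not change $G$, so the new digraph has a good factor. If $x$ and $z$ lie in different triples, it is a good factor in $D$. If they lie in a triple $xyz$, then $h(xy)=h(yz)=0$, and Lemma~\ref{lem:closing} applies.
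\end{proof}

For the rest of this section, suppose that $D$ is a counterexample to Lemma~\ref{lem:closing}. A \emph{near-factor} is a pair $(xyz,\mathcal T)$, where $xyz$ is a path of $G$ with middle vertex $y$ and $\mathcal T$ is a good factor of $V\setminus xyz$. Since $V$ has no good factor, every near-factor has $h(xz)=2$. We shall use three simple tools.

\medskip
\noindent\textbf{Replacement.} For a good triple $T$ and $u\notin T$, let $R_T(u)$ be the set of $v\in T$ such that $T-v+u$ is good. The following facts hold because $h(T)\le1$.
\begin{enumerate}[label=(R\arabic*)]
\item If $h(u,T)\le1$, then either $R_T(u)=T$, or we can write $T=abc$ so that $h(ua)=h(ab)=1$ and $R_T(u)=\{a,b\}$.
\item Let $h(u,T)=2$ and $T=abc$. If $h(ua)=2$, then $R_T(u)=\{a\}$. If $h(ua)=h(ub)=1$, then $c\notin R_T(u)$, while $a\in R_T(u)$ exactly when $h(bc)=0$, and $b\in R_T(u)$ exactly when $h(ac)=0$. In both cases $R_T(u)\ne\emptyset$, and $h(uv)\ge1$ for all $v\in R_T(u)$.
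\end{enumerate}
In particular, $|R_T(u)|\ge3-h(u,T)$.

\medskip
\noindent\textbf{Exchange.} Suppose that $V$ is partitioned into an edge $pq$ of $G$, a single vertex $u$, and good triples, one of which is $T$. Then
\begin{equation}\label{eq:ex}
h(v,pq)\ge2\qquad\text{for every }v\in R_T(u),
\end{equation}
since otherwise $pqv$ and $T-v+u$ complete a good factor. For a near-factor with path $xyz$, this applies to the edge $yz$ with the vertex $x$, and to the edge $xy$ with the vertex $z$.

\medskip
\noindent\textbf{Averaging.} Let $|S|=3j$, let $\mathcal U$ be a good factor of $V\setminus S$, and let $u_1,\dots,u_r$ be a list of vertices of $S$, with repetitions allowed. Then
\begin{equation}\label{eq:av}
\sum_{i=1}^r h(u_i,S)>(2j-1)r\quad\Longrightarrow\quad\sum_{i=1}^r h(u_i,U)\le2r-1\ \text{ for some }U\in\mathcal U.
\end{equation}
Otherwise $\sum_i h(u_i,V)>(2j-1)r+2r(k-j)=(2k-1)r$, contrary to \eqref{eq:deg}.

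\medskip
When triples named $T$ and $U$ are under discussion, we abbreviate
\[
h_u:=h(u,T),\qquad g_u:=h(u,U).
\]
Unless stated otherwise, \eqref{eq:av} is applied with $S=T\cup xyz$ and $\mathcal U=\mathcal T\setminus\{T\}$, so that $j=2$.

\subsection{Close triples}

In this subsection $(xyz,\mathcal T)$ is an arbitrary near-factor and $T\in\mathcal T$. We say that $T$ is \emph{close} to $xyz$ if $h_x+h_y+h_z\le5$.

\begin{claim}\label{cl:types}
Let $T$ be close to $xyz$. After possibly interchanging $x$ and $z$, we can write $T=abc$ so that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $h(xa)=h(ya)=h(za)=h(ab)=1$ and $h(yb)=2$.
\item $h(xa)=h(ab)=1$ and $h(za)=h(zb)=2$.
\item $h(xa)=h(za)=2$.
\item $h(ya)=h(za)=h(zb)=h(ac)=1$, and either $h(xa)=2$ or $h(xa)=h(xb)=1$.
\end{enumerate}
\end{claim}

In types (a), (b) and (d), the list accounts for all arcs missing inside $T$ or between $T$ and $xyz$. In type (c), at most one further arc is missing between $T$ and $xyz$.

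\begin{proof}
Assume that $h_x\le h_z$. By \eqref{eq:ex} we have $h_y+h_z\ge2|R_T(x)|$, so $R_T(x)\ne T$ and $h_x\in\{1,2\}$.

Let $h_x=1$. By (R1), $R_T(x)=\{a,b\}$ with $h(xa)=h(ab)=1$. Hence $h(a,yz)=h(b,yz)=2$ and $h(c,yz)=0$. If $h(za)\le1$, then $b\in R_T(z)$, so $h(yb)=2$ by \eqref{eq:ex} and $h(zb)=0$. Since $h_z\ge1$, we obtain (a). If $h(za)=2$, then $h(a,xy)=1$, so $a\notin R_T(z)$. This forces $h(zb)=2$, and (b) holds.

Let $h_x=2$, and suppose that (c) fails for every labelling. If $h_z=3$, then $h_y=0$, and a vertex $a\in R_T(x)$ has $h(za)=2$. Then $h(xa)=1$ and $h(T-a)=0$ by (R2). So $a\in R_T(z)$ although $h(a,xy)=1$, contrary to \eqref{eq:ex}.

Thus $h_z=2$ and $h_y\le1$. If some $v\in R_T(x)$ had $h(yv)=0$, we would get in turn $h(zv)=2$, $v\in R_T(z)$ and $h(xv)=2$, which is (c). The same holds for $R_T(z)$. Therefore $R_T(x)=R_T(z)=\{a\}$ with $h(ya)=1$. By symmetry we may assume that $h(za)=h(zb)=1$. Then $b\notin R_T(z)$ gives $h(ac)=1$, and $c\notin R_T(x)$ rules out $h(xa)=h(xc)=1$. So (d) holds.
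\end{proof}

\begin{claim}\label{cl:wheel}
Type \textup{(a)} does not occur. Consequently, if $h_x+h_z\le3$, then $h_x+h_y+h_z\ge6$.
\end{claim}

\begin{proof}
The second assertion follows from the first, because $h_x+h_z\ge4$ in types (b)--(d).

Suppose that (a) holds, and put $K:=\{x,y,z,b\}$. Then $xyzb$ is a $4$-cycle of $G$ whose diagonals have $h=2$, and $h(c,K)=0$. For each $w\in K$ the triple $wac$ is good. So $K-w$ is the path of a near-factor containing $\mathcal T\setminus\{T\}$.

We first show that $h(K,U)\ge8$ for every $U\in\mathcal T\setminus\{T\}$. Suppose that $h(K,U)\le7$, and choose $w\in K$ with $g_w$ largest. Then $U$ is close to $K-w$. Type (a) or (b) would give $h(K,U)\ge5+3$. So the type is (c) or (d). Hence both neighbors of $w$ on the cycle have $g\ge2$, and so does $w$. Delete one of these neighbors from $K$. Then $U$ is close to the resulting path, and both its middle vertex and one of its ends have $g\ge2$. No type in Claim~\ref{cl:types} allows this.

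Now consider all pairs $(u,\mathcal U)$ such that $u\notin K+c$, the family $\mathcal U$ is a good factor of $V\setminus(K+c+u)$, and $h(K,U)\ge8$ for all $U\in\mathcal U$. One such pair is $(a,\mathcal T\setminus\{T\})$. Choose one that minimizes $\sum_{U\in\mathcal U}h(U)$.

For every edge $e$ of the cycle, the triple $(K\setminus e)+c$ is good. So $h(u,e)\ge2$, and \eqref{eq:ex} applies to $e$ and $u$. Taking two opposite edges, we get $h(u,K)\ge4$, and $h(v,K)\ge4$ whenever $v\in R_U(u)$ and $U\in\mathcal U$. By \eqref{eq:deg},
\[
8k-4\ \ge\ 8+h(u,K)+\sum_{U\in\mathcal U}h(K,U)\ \ge\ 12+8(k-2)=8k-4,
\]
so $h(K,U)=8$ for every $U\in\mathcal U$.

Apply \eqref{eq:av} to $S=K+c+u$ and the single vertex $u$. It gives $U\in\mathcal U$ with $g_u\le1$. Since $h(K,U)=8$, we have $R_U(u)\ne U$. By (R1), $U=a'b'c'$ with $h(ua')=h(a'b')=1$ and $b'\in R_U(u)$. Then $h(ub'c')=0$ and $h(K,ub'c')\ge8$. Interchanging $u$ and $a'$ contradicts the choice of $(u,\mathcal U)$.
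\end{proof}

\begin{claim}\label{cl:three}
If $h_x+h_z\le3$, then there are no vertices $p\in R_T(z)$ and $q\in R_T(x)$, equal or distinct, with $h(xp)=h(zq)=0$. Consequently, $h_x+h_z\ge3$ always holds.
\end{claim}

\begin{proof}
If $h_x+h_z\le2$, then $|R_T(z)|>h_x$ and $|R_T(x)|>h_z$, so $p$ and $q$ exist. It therefore suffices to prove the first assertion.

Suppose that $s:=h_x+h_z\le3$ and that $p,q$ exist. Replacing $T$ by $T-p+z$ or by $T-q+x$ gives near-factors with paths $yxp$ and $yzq$. So $h(yp)=h(yq)=2$. The sum of $h(u,S)$ over the list $y,x,p,y,z,q$ equals
\[
8+s+2h_y+\varepsilon,\qquad\text{where }\varepsilon:=h(zp)+h(xq)+h(p,T)+h(q,T).
\]
We check that this is at least $19$. Claim~\ref{cl:wheel} gives $h_y\ge6-s$, which suffices when $s\le1$. If $p=q$, then $h_x,h_z\le1$. So for $s=3$ we have $p\ne q$ and $h_y\ge4$, which suffices. For $s=2$ we need only exclude $h_y=4$ with $\varepsilon=0$. In that case (R2) gives $h_x=h_z=1$. Then $h_y+h_z=5$, so $R_T(x)\ne T$, and (R1) gives $h(q,T)=1$, a contradiction.

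By \eqref{eq:av}, some $U\in\mathcal T\setminus\{T\}$ satisfies
\[
\rho+\sigma\le11,\qquad\text{where }\rho:=g_y+g_x+g_p\ \text{ and }\ \sigma:=g_y+g_z+g_q.
\]
By symmetry, assume that $\rho\le5$. Then $U=a'b'c'$ is close to $yxp$, of type (b), (c) or (d). In particular $\rho\ge4$, $g_x\le1$ and $g_y\ge1$. From \eqref{eq:ex} we have
\begin{enumerate}[label=(\roman*),nosep]
\item $h(v,yz)\ge2$ for $v\in R_U(x)\cup R_U(q)$;
\item $h(v,xy)\ge2$ for $v\in R_U(z)$;
\item $h(v,zq)\ge2$ for $v\in R_U(y)$.
\end{enumerate}
Some $w\in R_U(x)$ has $h(yw)=0$: take $w=c'$ in types (b) and (d), and a suitable one of $b',c'$ in type (c). By (i) and (ii), $h(zw)=2$ and $w\notin R_U(z)$. Hence $g_z\ge3$ by (R2).

If $\rho=4$, then $g_x=0$ and $g_y=h(ya')=2$. By (i) and (iii), the vertex $a'$ contributes at least $4$ to $\sigma$, and $b',c'$ contribute at least $2$ each. This contradicts $\rho+\sigma\le11$. So $\rho=5$, $\sigma\le6$ and $g_y\le3$.

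\smallskip
\noindent\emph{Case 1: $g_x=0$.} By (i), $h(v,yz)=2$ for all $v\in U$, and $g_q=0$. By (iii), every $v\in R_U(y)$ has $h(yv)=0$. In view of (R1) and (R2), this excludes $g_y\in\{1,2\}$. So $g_y=3$ and the type is (c). Write $U=a'w'w$. On these three vertices $h(y\,\cdot)$ takes the values $2,1,0$, and $h(z\,\cdot)$ takes the values $0,1,2$. Now $a'\notin R_U(y)$ gives $h(w'w)=1$, and $w\notin R_U(z)$ gives $h(a'w')=1$. This is impossible, as $U$ is good.

\smallskip
\noindent\emph{Case 2: $g_x=1$.} The type is (c) or (d), with $g_y=2$ and $R_U(y)=\{a'\}$. Again write $U=a'w'w$. By (iii),
\[
6\ge\sigma\ge g_y+h(zw)+h(a',zq)\ge6.
\]
So $h(a',zq)=2$ and $h(zw')=h(q,ww')=0$. Since $h(yw')\le1$, (i) shows that $w'\notin R_U(x)\cup R_U(q)$. By (R1) applied to $x$, we have $h(a'w)=1$, and so $h(a'w')=0$. Now $w\notin R_U(z)$ forces $h(za')=2$. Thus $g_q=0$ and $w'\in R_U(q)$, a contradiction.
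\end{proof}

\begin{claim}\label{cl:four}
If $\{h_x,h_z\}=\{1,2\}$, then $h_y\ge4$.
\end{claim}

\begin{proof}
Suppose that $h_x=1$, $h_z=2$ and $h_y\le3$. Then $R_T(x)\ne T$ by \eqref{eq:ex}. So $T=abc$ with $h(xa)=h(ab)=1$ and $R_T(x)=\{a,b\}$. Either $h(zb)=0$ or $b\in R_T(z)$, and in both cases \eqref{eq:ex} gives $h(yb)=2$. Hence $h(ya)\le1$, so $h(za)\ge1$ and $a\in R_T(z)$. It follows that $h(ya)=1$ and $h(yc)=0$.

If $h(zb)=0$, then $yzb$ is the path of a near-factor containing $xac$, and $h(y,xac)+h(b,xac)=2$. This contradicts Claim~\ref{cl:three}. So $h(za)=h(zb)=1$ and $R_T(z)=\{a,b\}$. We have shown that
\begin{equation}\label{eq:two}
\text{every counterexample to the claim has }|R_T(x)|=|R_T(z)|=2.
\end{equation}

The triple $wac$ is good for each $w\in\{x,y,z,b\}$. The sum of $h(w,S)$ over these four vertices is $3+3+4+4>12$. By \eqref{eq:av}, some $U\in\mathcal T\setminus\{T\}$ has $g_x+g_y+g_z+g_b\le7$. The permutation $(x\,y)(z\,b)$ preserves $h$ on $S$, so we may assume that $g_x+g_z\le3$. Claims~\ref{cl:wheel} and~\ref{cl:three} give $g_x+g_z=3$, $g_y\ge3$ and $g_b\le1$.

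Apply \eqref{eq:ex} to the vertex $b$ and each of the edges $xy$ and $yz$. It shows that $g_x+g_y$ and $g_z+g_y$ are both at least $2|R_U(b)|$. If $g_b=0$, this gives $g_y\ge5$, which is too large. So $g_b=1$, $g_y=3$ and $g_x,g_z\ge1$. Thus $U$ is also a counterexample, and $|R_U(z)|=2$ by \eqref{eq:two}. Since $yac$ is good, \eqref{eq:ex} applies to the edge $xb$ and the vertex $z$. It gives $g_x+g_b\ge4$, whereas $g_x\le2$ and $g_b=1$.
\end{proof}

\subsection{Minimal near-factors}

The \emph{cost} of a near-factor $(xyz,\mathcal T)$ is $\sum_{T\in\mathcal T}h(T)$. A near-factor of least cost is \emph{minimal}. In this subsection $(xyz,\mathcal T)$ is an arbitrary minimal near-factor and $T\in\mathcal T$.

\begin{claim}\label{cl:min}
If $T$ is close to $xyz$, then we can write $T=abc$ so that one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $h(xa)=h(za)=2$ and $h(T)=0$.
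\item $h(xa)=h(xb)=h(za)=h(zb)=h(ya)=h(ac)=1$.
\end{enumerate}
In type \textup{(I)}, any two of $x,z,a$ are the ends of the path of a minimal near-factor containing $\mathcal T\setminus\{T\}$.
\end{claim}

\begin{proof}
In type (b), the path $ayz$ and the triple $xbc$ give a smaller cost. In type (d) with $h(xa)=2$, so do the path $xba$ and the triple $yzc$. The other alternative in (d) is (II).

In type (c), put $I:=\{x,z,a\}$ and $J:=\{y,b,c\}$. Each of the nine pairs $(i,j)\in I\times J$ splits $S$ into $J-j+i$ and $I-i+j$. Apart from arcs inside $I$, at most $1+h(T)\le2$ arcs are missing in $S$. Say that such a missing arc \emph{spoils} $(i,j)$ if its ends lie in the same part of the split. It spoils at most four pairs, and at most two pairs with any given $i$.

So some pair is unspoiled. For an unspoiled pair, $h(J-j+i)=0$, and $I-i+j$ is a path of $G$ with middle vertex $j$. Minimality gives $h(T)=0$. Now there is at most one such missing arc, so every $i\in I$ belongs to an unspoiled pair. This proves the last assertion.
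\end{proof}

\begin{claim}\label{cl:common}
Let $h_x=1$ and $h_z=2$. If $b\in R_T(x)$ and $h(xb)=0$, then $h(zb)=0$.
\end{claim}

\begin{proof}
Suppose that $h(zb)\ge1$. Since $T-b+x$ is good and $h(x,T-b)=1$, we have $h(T-b)=0$. Hence $b\in R_T(z)$. By Claim~\ref{cl:three} with $p=b$, every $v\in R_T(x)$ has $h(zv)\ge1$. So (R1) gives $T=abc$ with $h(xa)=h(ab)=h(za)=h(zb)=1$.

The triples $xac$ and $zac$ are good, and $yxb$ is the path of a near-factor containing $\mathcal T\setminus\{T\}$. We have $h(x,S)=3$ and $h(z,S)=h(b,S)=4$, and $h(y,S)\ge4$ by Claim~\ref{cl:four}. Applying \eqref{eq:av} to the list $y,y,b,b,x,z$, we find $U\in\mathcal T\setminus\{T\}$ with
\[
2(g_y+g_b)+(g_x+g_z)\le11.
\]
Both brackets are at least $3$ by Claim~\ref{cl:three}. By \eqref{eq:ex},
\begin{equation}\label{eq:b}
h(v,xy)\ge2\quad\text{and}\quad h(v,yz)\ge2\qquad\text{for every }v\in R_U(b).
\end{equation}
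In particular $g_b\ge1$, since otherwise $2g_y+g_x+g_z\ge12$.

If $g_y+g_b=4$, then $g_x+g_z=3$, so $g_y=3$ and $g_b=1$ by Claim~\ref{cl:wheel}. Then \eqref{eq:b} gives $g_x,g_z\ge1$, contrary to Claim~\ref{cl:four}. Hence $g_y+g_b=3$ and $g_x+g_z\le5$.

\smallskip
\noindent\emph{Case 1: $g_y=0$.} Then $U$ is close to $xyz$ and has type (I). So $h(U)=0$, $g_x\le3$, and $h(xv)=2$ for some $v\in U$. By \eqref{eq:ex} for the edge $xb$ and the vertex $y$, every $w\in U$ has $h(w,xb)\ge2$. As $g_b=3$, the functions $h(x\,\cdot)$ and $h(b\,\cdot)$ take the values $2,1,0$ and $0,1,2$ on $U$, in a suitable order. The last vertex lies in $R_U(b)$ and violates \eqref{eq:b}.

\smallskip
\noindent\emph{Case 2: $g_y\ge1$.} Claim~\ref{cl:four} for the path $yxb$ gives $g_x\ge4$, so $g_z\le1$. By \eqref{eq:b}, $2|R_U(b)|\le g_y+g_z\le3$. Hence $g_b=2$, $g_y=g_z=1$, and $R_U(b)=\{v\}$ with $h(yv)=h(zv)=1$. Choose $w\in R_U(y)\setminus\{v\}$. Then $h(zw)=0$ and $h(U-w)=0$. As $w\notin R_U(b)$, also $h(bw)=0$. The triples $zbw$, $U-w+y$ and $xac$ now complete a good factor, a contradiction.
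\end{proof}

\begin{claim}\label{cl:noI}
Type \textup{(I)} does not occur.
\end{claim}

\begin{proof}
Suppose that it does, and let $I=\{x,z,a\}$ and $J=\{y,b,c\}$. Recall that $h(J)+h(I,J)\le1$. Each $i\in I$ has $h(i,S)\ge4$, so \eqref{eq:av} gives $U\in\mathcal T\setminus\{T\}$ with $h(I,U)\le5$. By Claims~\ref{cl:three} and~\ref{cl:min}, any two of $g_x,g_z,g_a$ have sum at least $3$. So $I=\{i,i',i''\}$ with $g_i=1$ and $g_{i'}=g_{i''}=2$.

Choose $w\in R_U(i)$ with $h(iw)=0$. Apply Claim~\ref{cl:common} to $U$ and the minimal near-factors with ends $i,i'$ and with ends $i,i''$. It gives $h(i'w)=h(i''w)=0$. Thus $i'wi''$ is the path of a near-factor containing $U-w+i$ and $J$. But $h(i',J)+h(i'',J)\le1$, contrary to Claim~\ref{cl:three}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:closing}}]
Take a minimal near-factor $(xyz,\mathcal T)$ of the counterexample $D$. By \eqref{eq:av} with $S=xyz$ and the list $x,y,z$, some $T\in\mathcal T$ is close to $xyz$. By Claims~\ref{cl:min} and~\ref{cl:noI}, $T=abc$ has type (II). So $h(xbc)=h(zbc)=1$ and $h(yzc)=0$.

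For $S=T\cup xyz$, the sum of $h(u,S)$ over $x,y,z,a$ is $4+1+4+4>12$. Hence some $U\in\mathcal T\setminus\{T\}$ has $g_x+g_y+g_z+g_a\le7$. By \eqref{eq:ex},
\begin{equation}\label{eq:a}
h(v,xy)\ge2\quad\text{and}\quad h(v,yz)\ge2\qquad\text{for every }v\in R_U(a).
\end{equation}

Suppose first that $U$ is close to $xyz$. Then $U=a'b'c'$ has type (II), and $g_a\le2$. If $h(ac')=0$, then $xac'$, $zbc$ and $ya'b'$ complete a good factor. If $h(ac')\ge1$, then $c'\in R_U(a)$, while $h(c',xy)=0$. Both are impossible.

So $g_x+g_y+g_z\ge6$ and $g_a\le1$. If $R_U(a)=U$, then \eqref{eq:a} gives $g_x,g_z\le1$, contrary to Claim~\ref{cl:three}. By (R1), therefore, $U=a'b'c'$ with $h(aa')=h(a'b')=1$ and $R_U(a)=\{a',b'\}$. Now $g_x+g_y+g_z=6$, and \eqref{eq:a} gives $g_x,g_z\le2$. By Claims~\ref{cl:three} and~\ref{cl:four}, $g_x=g_y=g_z=2$. It follows from \eqref{eq:a} that $h(a',xy)=2$ and $h(c',xy)=0$.

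We now repartition $S\cup U$. If $h(xa')=1$, use the path $bab'$ and the triples $xa'c'$ and $yzc$. Otherwise $a'$ is adjacent in $G$ to $x$ or $y$, and we use the path on $\{x,y,a'\}$ and the triples $zbc$ and $ab'c'$. In both cases the two new triples miss one arc in total, whereas $h(T)+h(U)=2$. This contradicts minimality.
\end{proof}

\section{The extremal case of Theorem~\ref{thm:main}}\label{sec:ext}

This section proves the following theorem.

\begin{theorem}\label{thm:ext}
Let $D$ have $3k$ vertices and $\delta(D)\ge4k-1$. If $D$ is extremal and not exceptional, then $D$ has a cyclic triangle factor.
\end{theorem}

\subsection{Common setup and the connecting lemma}

Let $A$ and $B$ be the vertex sets of the components of $G$, with $|A|\equiv1$ and $|B|\equiv2\pmod3$. Both have between $k+1$ and $2k-1$ vertices, so $k\ge3$. Write $|A|=k+1+\alpha$ and $|B|=k+1+\beta$. Then $\alpha,\beta\ge0$, $\alpha+\beta=k-2$, and
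\[
|A|=2\alpha+\beta+3,\qquad |B|=\alpha+2\beta+3.
\]
No digon joins $A$ to $B$. Let $d(v,X)$ be the number of arcs between $v$ and $X$. Then \eqref{eq:deg} gives
\begin{equation}\label{eq:AB}
\begin{aligned}
h(a,A)&\le\alpha, & d(a,B)&\ge|B|-\alpha=2\beta+3 &&\text{for every }a\in A,\\
h(b,B)&\le\beta, & d(b,A)&\ge|A|-\beta=2\alpha+3 &&\text{for every }b\in B.
\end{aligned}
\end{equation}
A vertex is \emph{mixed} if it has both an in-neighbor and an out-neighbor in the other component.

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $Y\subseteq A$ with $|Y|\le2$, and let $b\in B$ have an in-neighbor and an out-neighbor in $A\setminus Y$. Then $b$ forms a cyclic triangle with two vertices of $A\setminus Y$. The same holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the sets of out-neighbors and in-neighbors of $b$ in $A\setminus Y$. They are disjoint and nonempty, and $|P|+|Q|\ge2\alpha+1$ by \eqref{eq:AB}. If no arc went from $P$ to $Q$, the bound $h(a,A)\le\alpha$ would give $|P|,|Q|\le\alpha$. So there is such an arc, and it forms a cyclic triangle with $b$. The second statement is proved in the same way.
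\end{proof}

\subsection{Two crossing triangles}

If no vertex of $A$ is mixed, then $A$ is partitioned into the set $A^+$ of vertices that send an arc to $B$ and the set $A^-$ of vertices that receive an arc from $B$. Since $D$ is not exceptional, $|A^+|,|A^-|\ge2$.

\begin{lemma}\label{lem:twotri}
If no vertex of $A$ is mixed, then there are two disjoint cyclic triangles $u_ib_iw_i$, $i=1,2$, with $u_i\in A^+$, $b_i\in B$ and $w_i\in A^-$.
\end{lemma}

\begin{proof}
Reversing all arcs if necessary, assume that $|A^+|\ge|A^-|$. By \eqref{eq:AB}, each $b\in B$ receives arcs from all but at most $\beta$ vertices of $A^+$, and sends arcs to all but at most $\beta$ vertices of $A^-$.

Suppose first that $|A^+|\ge\alpha+\beta+2$. Choose distinct $w_1,w_2\in A^-$. Each has at least three in-neighbors in $B$, so there are disjoint arcs $b_1w_1,b_2w_2$ with $b_i\in B$. For each $i$, at least $|A^+|-\alpha-\beta\ge2$ vertices of $A^+$ receive an arc from $w_i$ and send an arc to $b_i$. Choose distinct $u_1,u_2$ among them.

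Otherwise $|A^+|\ge|A^-|\ge\alpha+2$. If $\alpha\ge\beta$, then every $b\in B$ has at least two in-neighbors in $A^+$ and at least two out-neighbors in $A^-$. Apply Lemma~\ref{lem:connect} to any $b_1\in B$ with $Y=\emptyset$, and then to another vertex $b_2\in B$ with $Y=\{u_1,w_1\}$.

If $\alpha<\beta$, note that every vertex of $A^-$ has at least two $G$-neighbors in $A^+$. Choose disjoint edges $w_1u_1,w_2u_2$ of $G$ with $w_i\in A^-$ and $u_i\in A^+$. For each $i$, at least $|B|-2\alpha\ge2$ vertices of $B$ receive an arc from $u_i$ and send an arc to $w_i$. Choose distinct $b_1,b_2$ among them.
\end{proof}

\subsection{Covering the remaining vertices}

\begin{lemma}\label{lem:rest}
Let $X\in\{A,B\}$, and let $X'$ be obtained from $X$ by deleting $r$ vertices, where $3$ divides $|X'|$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $r\le2$, then $X'$ has a good factor.
\item If $X=A$, $r=4$ and $X'$ has no good factor, then $\beta=0$. Moreover, either $k=4$ and $|X'|=3$, or $k\ge7$ and $G[X']$ has two components, of orders $k-3$ and $k-2$.
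\end{enumerate}
\end{lemma}

\begin{proof}
Write $|X'|=3m$; we may assume that $m\ge1$. By \eqref{eq:AB}, each $v\in X'$ has $h(v,X')\le|X|-k-1=3m+r-k-1$. So $D[X']$ satisfies the degree condition of Theorem~\ref{thm:five} whenever $m+r\le k$. Also, every component of $G[X']$ has at least $k+1-r$ vertices.

(i) Since $3m+r\le2k-1$ and $k\ge3$, we have $m+r\le(2k+3)/3\le k$. Since $2(k+1-r)>2k-1-r\ge|X'|$, the graph $G[X']$ is connected. So Theorem~\ref{thm:five} applies.

(ii) Here $3m=2k-5-\beta$. Thus $m+\beta$ is odd, and $m+4\le k$ is equivalent to $m+\beta\ge3$. If $m+\beta=1$, then $m=1$, $\beta=0$ and $k=4$. Otherwise $k\ge5$, and Theorem~\ref{thm:five} shows that some component of $G[X']$ has order not divisible by $3$. As each component has at least $k-3$ vertices, there are exactly two components and $\beta\le1$. If $\beta=1$, both have order $k-3=3m/2$, which is divisible by $3$. So $\beta=0$, $m\ge3$, $k\ge7$, and the orders are $k-3$ and $k-2$.
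\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ext}}]
If some vertex of $A$ is mixed, Lemma~\ref{lem:connect} gives a cyclic triangle with one vertex in $A$ and two in $B$. Lemma~\ref{lem:rest}(i) covers the rest of $A$ and of $B$.

Otherwise take the triangles $u_ib_iw_i$ of Lemma~\ref{lem:twotri}. Put $Y:=\{u_1,u_2,w_1,w_2\}$ and $A':=A\setminus Y$. By Lemma~\ref{lem:rest}(i), $B\setminus\{b_1,b_2\}$ has a good factor, so we may assume that $A'$ has none. By Lemma~\ref{lem:rest}(ii), $\beta=0$ and $\alpha=k-2$. In particular, all arcs from $A^+$ to $B$ and from $B$ to $A^-$ are present. Moreover, either $k=4$ and $A'$ is a triple with $h(A')\ge2$, or $k\ge7$ and $G[A']$ has components $C_1,C_2$ of orders $k-3$ and $k-2$.

In both cases some $v\in A'$ has $h(v,A')\ge k-2$; in the second case we take $v\in C_1$. By \eqref{eq:AB}, $h(v,Y)=0$. Reversing all arcs if necessary, assume that $v\in A^+$. Then $vb_iw_i$ is a cyclic triangle for $i=1,2$. It remains to show that $A'-v+u_i$ has a good factor for some $i$.

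If $k=4$, write $A'=vpq$. Then
\[
h(u_1pq)+h(u_2pq)\le h(p,A)+h(q,A)-h(v,pq)\le2,
\]
so one of these two triples is good.

If $k\ge7$, every vertex of $C_1$ misses at least $k-2$ arcs to $C_2$, and so it is adjacent in $G$ to all of $Y$. A vertex of $C_2$ misses at least $k-3$ arcs to $C_1$, and so it is adjacent in $G$ to some $u_i$. For this $i$ the graph $G[A'-v+u_i]$ is connected. By Lemma~\ref{lem:rest}(ii), $A'-v+u_i$ has a good factor.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
An exceptional digraph has no cyclic triangle factor, by Proposition~\ref{prop:sharp}. Suppose that $D$ is not exceptional. If $D$ is extremal, apply Theorem~\ref{thm:ext}. If not, Theorem~\ref{thm:five} gives a good factor, and each of its triples spans a cyclic triangle.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
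By Proposition~\ref{prop:sharp}, a strongly $2$-connected digraph is not exceptional. So Conjecture~\ref{conj:total} follows from Theorem~\ref{thm:main}.

Now let $\delta^0(D)\ge2k$, so that $\delta(D)\ge4k$. If $u\ne v$ and $uv$ is not an arc, then at least $4k-(3k-2)\ge3$ vertices are both out-neighbors of $u$ and in-neighbors of $v$. Hence $D$ is strongly $2$-connected, and Conjecture~\ref{conj:semi} follows.
\end{proof}

\section{Remarks}\label{sec:remarks}

Aigner and Brandt \cite{AB} proved that an $n$-vertex graph with minimum degree at least $(2n-1)/3$ contains every $n$-vertex graph of maximum degree at most two. A positive answer to the next question would extend both Corollary~\ref{cor:main} and the $2$-factor case of their theorem.

\begin{question}
Let $n=n_1+\dots+n_t$ with every $n_i\ge3$. Must a strongly $2$-connected $n$-vertex digraph $D$ with $\delta(D)\ge4n/3-1$ contain disjoint directed cycles of lengths $n_1,\dots,n_t$?
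\end{question}

For longer cycles a smaller degree may be enough. Take a transitive tournament on $(\ell-1)k+1$ vertices, and add $k-1$ vertices joined to all others by digons. This digraph has $\ell k$ vertices and minimum total degree $(\ell+1)k-2$. Every directed cycle uses an added vertex, so there are no $k$ disjoint directed cycles. We do not know whether this example is extremal among highly connected digraphs when $\ell\ge4$.

\begin{question}
Given $\ell\ge4$, is there a constant $c=c(\ell)$ such that every strongly $c$-connected digraph $D$ with $\ell k$ vertices and $\delta(D)\ge(\ell+1)k-1$ can be partitioned into directed $\ell$-cycles?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} M. Aigner and S. Brandt, Embedding arbitrary graphs of maximum degree two, \emph{J. London Math. Soc.} (2) 48 (1993), 39--51.

\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

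\bibitem{CDKM} A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} 24 (2015), 754--773; arXiv:1307.4803.

\bibitem{CDMT} A. Czygrinow, L. DeBiasio, T. Molla and A. Treglown, Tiling directed graphs with tournaments, \emph{Forum Math. Sigma} 6 (2018), e2.

\bibitem{CKM} A. Czygrinow, H. A. Kierstead and T. Molla, On directed versions of the Corr\'adi--Hajnal corollary, \emph{European J. Combin.} 42 (2014), 1--14.

\bibitem{Enomoto} H. Enomoto, On the existence of disjoint cycles in a graph, \emph{Combinatorica} 18 (1998), 487--492.

\bibitem{EKT} H. Enomoto, A. Kaneko and Zs. Tuza, $P_3$-factors and covering cycles in graphs of minimum degree $n/3$, in \emph{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, 1988, 213--220.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

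\bibitem{MT} T. Molla and A. Treglown, Cycle tilings and $H$-factors in directed graphs, arXiv:2602.13737 (2026).

\bibitem{Treglown} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015), 873--928.

\bibitem{Wang} H. Wang, Independent directed triangles in a directed graph, \emph{Graphs Combin.} 16 (2000), 453--462.

\bibitem{WWY} Z. Wang, S. Wei and J. Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831 (2026).

\end{thebibliography}

\end{document}
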